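\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Second-order relation between the critical exponents of the\\ quantum Ising chain with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the critical exponents of the ferromagnetic quantum Ising chain with interactions $1/r^{\alpha}$ near the short-range end of its intermediate regime. The expansion in $\delta=11/4-\alpha$ was known to first order, where the exponent $2/\nu$ of the fidelity susceptibility equals $1+z$. We show that this equality fails at the next order: $2/\nu=1+z+\Theta(1-z)^2+O(\delta^3)$. The universal number $\Theta$ is obtained exactly as an integral of complete elliptic integrals, and its value is $0.877(1)$. The specific-heat exponent is therefore positive and equal to $0.4545(5)\,\delta^2+O(\delta^3)$. We also find a universal double logarithm in the ground-state energy at $\alpha=11/4$. Applied to the classical two-dimensional model, the same calculation reproduces the known second-order coefficient to three parts in $10^4$.
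\end{abstract}

\maketitle

\section{Introduction}
A continuous quantum phase transition (QPT) is characterized by the correlation length exponent $\nu$ and the dynamical exponent $z$ \cite{Sachdev}. For the nearest-neighbor Ising chain in a transverse field both are equal to one. Interactions that decay as $1/r^{\alpha}$ can be engineered with trapped ions \cite{Britton,Islam}, and they can change both exponents. For ferromagnetic couplings the transition is mean-field (MF) like when $\alpha<5/3$ and short-range like when $\alpha$ is large. In between, the exponents depend continuously on $\alpha$ \cite{Fisher,Dutta}.

Zhu, Sun, You and Shi \cite{Zhu} estimated $\nu$ for $1.8\le\alpha\le3$ from the fidelity susceptibility (FS) of chains with up to 240 sites. Other estimates come from series expansions \cite{Fey}, the functional renormalization group (RG) \cite{Defenu} and quantum Monte Carlo simulations \cite{Koziol,Shiratani}. Expansions are available near the MF boundary \cite{Dutta,Benedetti} and near three spatial dimensions \cite{Li}. Sak's criterion \cite{Sak} puts the upper end of the intermediate regime at $\alpha=11/4$. The simulations of Ref.~\cite{Shiratani} support this value, although $\alpha=3$ is used in Ref.~\cite{Zhu} and advocated in Ref.~\cite{Li}.

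The closest earlier work is by Rong \cite{Rong}, who adapted the crossover theory of Behan, Rastelli, Rychkov and Zan \cite{Behan} to the quantum chain. With $\delta=11/4-\alpha$, he found
\begin{align}
z=1-\kappa\delta+O(\delta^2),\qquad \frac{2}{\nu}=1+z+O(\delta^2),
\label{first}
\end{align}
where $\kappa=0.719909$. For the classical two-dimensional model, whose fixed point is conformal, Zheng has obtained $\nu$ at second order \cite{Zheng}. To our knowledge, no second-order coefficient of this expansion is known for the quantum chain, whose fixed point is not even rotation invariant.

In this paper we compute the second-order term in the relation between $\nu$ and $z$,
\begin{align}
\frac{2}{\nu}=1+z+\Theta\,(1-z)^2+O(\delta^3),\quad \Theta=0.877(1).
\label{main}
\end{align}
The exact expression for $\Theta$ is Eq.~(\ref{exact}). The new term decides the type of the critical singularity, which Eq.~(\ref{first}) leaves open: the second derivative of the ground-state energy diverges as a power. We work with the perturbative RG, under the same assumptions as Ref.~\cite{Rong}, and use no simulations.

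\section{Model}
The Hamiltonian is
\begin{align}
H=-J\sum_{i<j}\frac{\sigma^z_i\sigma^z_j}{|i-j|^{\alpha}}-h\sum_i\sigma^x_i ,\qquad J>0 .
\end{align}
For small $\delta$ it is described by the Ising conformal field theory with an equal-time perturbation,
\begin{align}
S={}&S_{\rm Ising}+\frac{m}{2\pi}\int d^2w\,\varepsilon(w)\nonumber\\
&-\int d^2w\int da\,u(a)\,\sigma(w+\tfrac a2)\sigma(w-\tfrac a2).
\label{action}
\end{align}
Here $w=x+i\tau$, the length $a$ is real, and $u(a)=ga^{-\alpha}$ above a cutoff $a_0$. The fermion mass $m$ plays the role of the field $h$. The spin $\sigma$ and the energy density $\varepsilon$ have dimensions $1/8$ and $1$ and unit-normalized two-point functions. We will use the operator product expansion (OPE)
\begin{align}
a^{1/4}\sigma(\tfrac a2)\sigma(-\tfrac a2)=1+\frac a2\,\varepsilon+\frac{a^2}{4}(T+\bar T)+O(a^3),
\label{ope}
\end{align}
where $T$ is the stress tensor.

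From Ref.~\cite{Rong}, where our $g$ is called $\bar g^2$, we take the flow of the running coupling $g_R$ at length $R$ and the value of $z$ at its fixed point $g_*$:
\begin{align}
\frac{dg_R}{d\ln R}&=\delta g_R-\frac{\pi}{2\kappa}g_R^2+\dots,\label{flow}\\
1-z&=\frac{\pi}{2}g_*+O(\delta^2).\label{zg}
\end{align}
As in that work, we assume that Eq.~(\ref{action}) is renormalizable and that this fixed point governs the QPT of the lattice model.

\section{Methods}
In a critical chain of $L$ sites the FS scales as $\chi_F\propto L^{2/\nu}$ \cite{Albuquerque}, and the gap as $\Delta\propto L^{-z}$. The combination
\begin{align}
\theta=2/\nu-1-z
\end{align}
thus governs $\chi_F\Delta/L\propto L^{\theta}$. It also governs the singular part of the energy density, $\partial_h^2e\propto|h-h_c|^{-\nu\theta}$, so $\nu\theta$ is the specific-heat exponent.

To obtain $\theta$ directly we set $u(a)=0$ for $a>R$ and vary $R$. The idea of scaling with the range is taken from Refs.~\cite{Glumac,Luijten}. For finite $R$ the transition is of the short-range Ising type, so that
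\begin{align}
e_{\rm sing}\simeq-\frac{A(R)}{4\pi}\,t^2\ln\frac1{|t|},\qquad t=m-m_c(R),
\end{align}
with $A=1$ for $u=0$. The scaling form $e_{\rm sing}=R^{-1-z}F(tR^{1/\nu})$ gives $A\propto R^{\theta}$ at large $R$. The derivative $d\ln A/d\ln R$ is independent of the units of $t$ and $e$. For $R\gg a_0$ it therefore depends only on $g_R$ and $\delta$, and it equals $\theta$ at $g_R=g_*$.

We will show that $A$ has no term linear in $u$, whatever the function $u$, and that at $\delta=0$
\begin{align}
A=1+g^2\left[I\ln(R/a_0)+{\rm const}\right]+O(g^3)
\label{AI}
\end{align}
with a finite number $I$. It follows that
\begin{align}
\frac{d\ln A}{d\ln R}=Ig_R^2+O(g_R^3,\delta g_R^2).
\label{run}
\end{align}
Together with Eq.~(\ref{zg}), this gives Eq.~(\ref{main}) with $\Theta=4I/\pi^2$.

We need the terms $m^2\ln|m|$ in the spin correlators of the massive theory at $u=0$. Let $X$ be a product of spins in a region much smaller than $1/|m|$. The OPE coefficients of $X$ are power series in $m$, and logarithms of $m$ enter only through one-point functions \cite{Zamolodchikov,Guida}. Up to order $m^2$ the only one that matters is $\langle\varepsilon\rangle=-m\ln(1/|m|)+O(m)$. The coefficient of $\varepsilon$ in $X$ has the first-order correction $-mD[X]/2\pi$, where
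\begin{align}
D[X]=\lim_{Y\to\infty}\int_{|y|<Y}\! d^2y\,\big[\langle\varepsilon(\infty)\varepsilon(y)X\rangle-\langle X\rangle\big]
\end{align}
is evaluated at $m=0$. The required term of $\langle X\rangle_m$ is therefore
\begin{align}
\frac{m^2}{2\pi}\,D[X]\,\ln\frac1{|m|}.
\label{logterm}
\end{align}

For two spins at $\pm a/2$ the integrand of $D$ is $a^{-1/4}(|f'(y)|^2-1)$, with $f=\sqrt{y^2-a^2/4}$. This function maps the disk $|y|<Y$, slit between the spins, one-to-one onto a region of area $\pi Y^2+o(1)$. Hence $D=0$, and $A$ has no linear term. This agrees with the known short-distance expansion \cite{Wu}, in which the order $m^2$ of $a^{1/4}\langle\sigma\sigma\rangle_m$ is just $m^2a^2/16$.

For four spins at $y_{1,2}=\pm a/2$ and $y_{3,4}=w\pm b/2$ we define $y_{ij}=y_i-y_j$ and
\begin{align}
\eta=\frac{y_{12}y_{34}}{y_{13}y_{24}},\quad k=\sqrt{1-\eta},\quad \rho=\frac{1-k}{1+k}=re^{i\phi},
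\end{align}
with $\re k\ge0$, so that $r\le1$. The known conformal blocks with two fermions \cite{Nayak,Ardonne} give
\begin{align}
\langle\varepsilon(\infty)\varepsilon(y)X\rangle&=\sum_\pm\frac{|1\pm k|\,|f_\pm'(y)|^2}{2(ab)^{1/4}|k|^{1/2}},\label{six}\\
f'_\pm(y)&=\frac{1}{2\sqrt{\Pi}}\Big[\Psi\mp\frac{ab\,k}{1\pm k}\Big].
\end{align}
Here $\Pi=\prod_i(y-y_i)$ and $\Psi=(y-y_1)(y-y_3)+(y-y_2)(y-y_4)$. The correlator $\langle X\rangle$ is Eq.~(\ref{six}) with $f'_\pm$ replaced by 1.

The $y$ integral can be done exactly on the torus that covers the $y$ plane twice. Set ${\rm sn}^2(\zeta|\eta)=(y-y_1)y_{24}/[(y-y_4)y_{21}]$. Then $dy/\sqrt\Pi=2i\sqrt{\eta/ab}\,d\zeta$, and differentiation shows that
\begin{align}
\frac{\Psi}{2\sqrt\Pi}=\frac{d}{dy}\frac{\sqrt\Pi}{y-y_4}+\frac{ab\,{\rm cn}^2\zeta}{2\sqrt\Pi}.
\end{align}
With ${\rm dn}^2\zeta=k^2+\eta\,{\rm cn}^2\zeta$ we obtain
\begin{align}
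df_\pm=d\Big(\frac{\sqrt\Pi}{y-y_4}\Big)+i\sqrt{\frac{ab}{\eta}}\,({\rm dn}^2\zeta\mp k)\,d\zeta .
\end{align}
Its periods are $\Omega_1=2i\sqrt{ab/\eta}\,U_\pm$ and $\Omega_2=-2\sqrt{ab/\eta}\,V_\pm$, where
\begin{align}
U_\pm&=E(\eta)\mp kK(\eta),\nonumber\\
V_\pm&=K'(\eta)-E'(\eta)\mp kK'(\eta).
\end{align}
The complete elliptic integrals are written as functions of the parameter, with $K'(\eta)=K(1-\eta)$ and $E'(\eta)=E(1-\eta)$. Since $f'_\pm=1+O(y^{-2})$, the poles at infinity have no residue. By Riemann's bilinear relation, the integral of $|f'_\pm|^2$ over both sheets of the disk is ${\rm Im}(\bar\Omega_1\Omega_2)+2\pi Y^2+o(1)$. Thus
\begin{align}
D=\frac{(ab)^{3/4}}{|\eta||k|^{1/2}}\sum_\pm|1\pm k|\,\re(U_\pm\bar V_\pm).
\end{align}

From now on, elliptic integrals without an argument have the parameter $Z=\rho^2$. Landen's transformation gives
\begin{align}
U_-&=\frac{2E}{1+\rho},& U_+&=\frac{2[E-(1-Z)K]}{1+\rho},\nonumber\\
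V_-&=\frac{K'-E'}{1+\rho},& V_+&=\frac{ZK'-E'}{1+\rho}.
\end{align}
Using $\eta=4\rho/(1+\rho)^2$ we arrive at
\begin{align}
D={}&\frac{\pi(ab)^{3/4}}{2r|1-Z|^2}\,G(\rho),\label{D4}\\
G={}&\frac2\pi|1-Z|^{3/2}\,\re\Big\{rE\,\overline{(K'-E')}\nonumber\\
&+[E-(1-Z)K]\,\overline{(ZK'-E')}\Big\}.\label{G}
\end{align}
The function $G$ is single valued and even in $\rho$. With $\ell=\ln(4/r)$, it behaves at small $r$ as
\begin{align}
G=r(\ell-1)-\tfrac12r^2\cos2\phi+O(r^3\ell).
\label{Gsmall}
\end{align}

\section{Critical exponents}
The second-order energy density is
\begin{align}
e_2=-\frac12\int da\,db\,u(a)u(b)\int d^2w\,\langle\sigma\sigma;\sigma\sigma\rangle_m ,
\end{align}
where the product of the two pair averages is subtracted. By dimensional analysis, the second-order part of $A$ has the form
\begin{align}
A_2=\int da\,db\,u(a)u(b)(ab)^{7/4}\mathcal M(\lambda),\quad\lambda=\frac ab,
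\end{align}
with $\mathcal M(\lambda)=\mathcal M(1/\lambda)$. At $\delta=0$ this is Eq.~(\ref{AI}) with $I=\int_0^\infty\mathcal M\,d\lambda/\lambda$, provided that $\mathcal M$ decays at both ends. To find $\mathcal M$ we split the $w$ integral at a radius $W$ with $a,b\ll W\ll1/|m|$. Terms that grow with $W$ cancel between the two regions, so we keep the finite part of each.

In the inner region Eqs.~(\ref{logterm}) and (\ref{D4}) apply, and the subtracted product is proportional to $W^2$. From $4w^2/ab=\rho+\rho^{-1}+\lambda+\lambda^{-1}$, counting both signs of $w$, we get
\begin{align}
\frac{d^2w}{ab}=\frac{|1-Z|^2\,d^2\rho}{8r^3|1+\lambda\rho||1+\rho/\lambda|}.
\end{align}
The inner contribution to $\mathcal M$ is then the analytic continuation to $s=0$ of
\begin{align}
M_s(\lambda)=\frac{\pi}{16}\int_{r<1}\frac{d^2\rho\;r^{s-4}\,G(\rho)}{|1+\lambda\rho||1+\rho/\lambda|}.
\end{align}
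There is no pole at $s=0$, because the terms of order $r^{s-2}$ are proportional to $\cos\phi$ or $\cos2\phi$. Likewise, the difference between a cutoff on $|w|$ and a cutoff on $r$ averages to zero as $W\to\infty$.

In the outer region we apply the OPE to both pairs. At order $m^2$ a term $a^ib^j$ comes with $W^{4-i-j}$, so only $i+j=4$ contributes to the finite part. The term $a^2b^2$ involves only $T+\bar T$, since the two-spin result $D=0$ excludes $ma^2\varepsilon$ from the OPE. The angular integral removes $\langle TT\rangle$ and $\langle\bar T\bar T\rangle$. Conservation of the stress tensor equates $\langle T\bar T\rangle$ to the connected correlator of its trace component $m\varepsilon/4$, so $\langle T(w)\bar T(0)\rangle\simeq m^2/(16|w|^2)$ for $|mw|\ll1$. The resulting logarithm is
\begin{align}
\frac{2a^2b^2}{16}\int\frac{m^2\,d^2w}{16|w|^2}\simeq\frac{\pi^2}{32}\,a^2b^2\,\frac{m^2}{2\pi}\ln\frac1{|m|},
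\label{TT}
\end{align}
which adds $\pi^2/32$ to $\mathcal M$.

The remaining terms are $ab^3$ and $a^3b$. They come from the outer region, and also from expanding the first-order energy about the shifted critical point $m_c$. They add to $\mathcal M$ multiples of $\lambda^{\mp1}$, possibly with logarithms. By Eq.~(\ref{ope}), the whole order $\lambda^{-1}$ of $\mathcal M$ at small $\lambda$ is an insertion of $\int\varepsilon$. This only shifts $m$ and cannot change $A$. The added terms must therefore cancel the order $\lambda^{-1}$ of $M_0$, and symmetry fixes the rest.

The behavior at small $\lambda$ follows by setting $\rho=\lambda\xi$ in Eq.~(\ref{Gsmall}):
\begin{align}
M_s\simeq\frac{\pi}{16}\Big[\lambda^{s-1}\Big(\ln\frac4\lambda-1-\partial_s\Big)B_0-\frac{\lambda^s}{2}B_2\Big].
\label{asym}
\end{align}
The corrections are of order $\lambda$ and $\lambda^{1+s}$, up to logarithms. The coefficients are complex beta integrals,
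\begin{align}
B_0&=\int\frac{d^2\xi\,|\xi|^{s-3}}{|1+\xi|}=\frac{\pi\Gamma(\frac{s-1}2)\Gamma(1-\frac s2)}{\Gamma(\frac{3-s}2)\Gamma(\frac s2)},\nonumber\\
B_2&=\int\frac{d^2\xi\,|\xi|^{s-4}\xi^2}{|1+\xi|}=\frac{\pi\Gamma(1+\frac s2)\Gamma(\frac{3-s}2)}{\Gamma(2-\frac s2)\Gamma(\frac{3+s}2)}.
\end{align}
With $\ell_0=\ln4$ we have $B_0=-2\pi s+O(s^2)$ and $B_2=\pi[1+(\ell_0-\frac32)s]+O(s^2)$. Hence $M_0\simeq\pi^2/(8\lambda)-\pi^2/32$, and
\begin{align}
\mathcal M=M_0-\frac{\pi^2}{8}\Big(\lambda+\frac1\lambda\Big)+\frac{\pi^2}{32}.
\label{Mfull}
\end{align}
The constant in $M_0$ cancels the independently computed term (\ref{TT}). Thus $\mathcal M$ decays at both ends and $A_2$ contains no $\ln^2R$, as the RG requires. This establishes Eq.~(\ref{AI}), and it tests the part of the calculation that is specific to the quantum chain.

For $\re s>1$ the integral $I(s)=\int_0^\infty M_s\,d\lambda/\lambda$ converges absolutely. Write it as twice the integral over $(0,1)$, and continue it in $s$ by integrating the terms of Eq.~(\ref{asym}) explicitly. The term $\lambda^s$ gives $-\pi B_2/(16s)$, and it is absent from $\mathcal M$. The term $\lambda+1/\lambda$ of Eq.~(\ref{Mfull}) has zero finite part on $(0,1)$. Therefore
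\begin{align}
I=\lim_{s\to0}\Big[I(s)+\frac{\pi B_2(s)}{16s}\Big].
\label{Ilim}
\end{align}
In $I(s)$ we may integrate over $\lambda$ first. Because $G$ is even,
\begin{align}
I(s)=\frac{\pi^2}{4}\int_0^1dr\,r^{s-3}\langle GN\rangle_\phi ,
\end{align}
where the brackets denote the average over $\phi$ and
\begin{align}
N&=\frac14\int_{-\infty}^{\infty}\frac{d\lambda}{|1+\lambda\rho||\lambda+\rho|}\nonumber\\
&=\frac{1}{|1-Z|}\,K\Big(\frac{(1-r^2)^2}{|1-Z|^2}\Big).
\label{N}
\end{align}
At small $r$ one has $N\simeq\ell-\ln|2\sin\phi|$, so $\langle GN\rangle_\phi=r(\ell^2-\ell)-r^2/4+O(r^3\ell^2)$. The first term contributes $-(\ell_0^2-3\ell_0+3)$ to $\Theta=4I/\pi^2$. The second cancels the pole in Eq.~(\ref{Ilim}) and leaves $(\ell_0-\frac32)/4$. Our main result is the convergent expression
\begin{align}
\Theta={}&-\ell_0^2+\frac{13}{4}\ell_0-\frac{27}{8}\nonumber\\
&+\int_0^1\frac{dr}{r^3}\Big[\langle GN\rangle_\phi-r(\ell^2-\ell)+\frac{r^2}{4}\Big].
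\label{exact}
\end{align}

\begin{table}[t]
\caption{Coefficients of the polynomials $q_p(\ell)$ and their contributions $\Theta_p$ to $\Theta$. The row $p=0$ contributes $(\ell_0-\frac32)/4$. The last column gives the contributions for the classical kernel (\ref{Ncl}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rrrrrr}
$p$&$\ell^2$&$\ell$&$1$&$\Theta_p$&$\Theta_p^{\rm cl}$\\ \hline
$-1$&1&$-1$&0&$-0.76293$&$-0.76293$\\
0&0&0&$-1/4$&$-0.02843$&0\\
1&$1/2$&$-7/4$&$9/8$&0.29619&0\\
2&$1/4$&$3/8$&$3/64$&0.85313&0.86094\\
3&$27/32$&$-63/64$&$183/512$&0.41783&0.41573\\
4&$1/8$&$-1/16$&$-19/96$&0.01058&0\\
5&0.3906&$-0.7161$&0.3107&0.03464&0\\
6&0.1055&$-0.0059$&$-0.0888$&0.02656&0.02355\\
7&0.2491&$-0.5108$&0.2506&0.00817&$-0.00110$\\
8&0.0566&$-0.0125$&$-0.0662$&0.00564&0\\
9&0.1873&$-0.3965$&0.2009&0.00328&0\\
10&0.0465&$-0.0152$&$-0.0502$&0.00305&0.00102\\
11&0.1506&$-0.3252$&0.1683&0.00162&$-0.00008$\\
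12&0.0345&$-0.0112$&$-0.0413$&0.00140&0\\ \hline
Sum&&&&0.87073&0.53713
\end{tabular}
\end{ruledtabular}
\end{table}

We evaluate Eq.~(\ref{exact}) by expanding in $r$. Let $c_j=16^{-j}\binom{2j}{j}^2$ and $d_j=2\sum_{i=j+1}^{2j}1/i$. The series for $G$ follows from
\begin{align}
K&=\frac\pi2\sum_jc_jZ^j,\qquad E=\frac\pi2\sum_j\frac{c_jZ^j}{1-2j},\nonumber\\
K'&=\sum_jc_jZ^j\Big(\ln\frac4\rho-d_j\Big),\nonumber\\
K'-E'&=\sum_j\frac{c_jZ^j}{1-2j}\Big(\ln\frac4\rho-d_j-\frac1{1-2j}\Big).
\end{align}
The half $\lambda>0$ of the integral in Eq.~(\ref{N}) is a Mellin convolution. In terms of Legendre functions $P_n=P_n(\cos\phi)$, one has $\int_0^\infty dx\,x^{-n-1}|1+xe^{i\phi}|^{-1}=-\pi P_n/\sin\pi n$. Summing residues shows that this half equals $-\sum_{j\ge0}\partial_n(r^{2n}P_n^2)|_{n=j}$. Adding the other half and using the known derivative $\partial_nP_n$ \cite{Szmytkowski}, we find
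\begin{align}
N=\sum_{j\ge0}r^{2j}P_j\Big[&\Big(\ell-d_j+\sum_{n\ge1}\frac{\cos2n\phi}{n}\Big)P_j\nonumber\\
&-\sum_{i}\frac{2(2i+1)P_i}{(j-i)(j+i+1)}\Big],
\end{align}
where $i=j-2,j-4,\ldots\ge0$. Thus $\langle GN\rangle_\phi=\sum_{p\ge-1}r^{p+2}q_p(\ell)$, and each $q_p$ is a quadratic polynomial whose coefficients are finite sums of rational numbers. A term with $p\neq0$ contributes
\begin{align}
\Theta_p=\frac{q_p(\ell_0)}{p}+\frac{q_p'(\ell_0)}{p^2}+\frac{q_p''(\ell_0)}{p^3}.
\end{align}

The terms up to $p=12$ are listed in Table~\ref{tab} and add up to $0.8707$. At large $n$ the integral of $r^{2n}P_n^2$ against $G$ falls as $n^{-2}$, and the derivative in $n$ makes $\Theta_p$ fall as $p^{-3}$. Matching $c/(p-p_0)^3$ to the sums over $5\le p\le8$ and $9\le p\le12$ gives $c\simeq1.4$, $p_0\simeq1.7$ and a remainder of $0.006$. We obtain $\Theta=0.877(1)$, where the error is an estimate for this remainder and not a rigorous bound. With Eq.~(\ref{first}), the specific-heat exponent is
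\begin{align}
2-\nu(1+z)&=C\delta^2+O(\delta^3),\nonumber\\
C=\Theta\kappa^2&=0.4545(5).
\label{heat}
\end{align}

The classical model provides an independent test. It is obtained from Eq.~(\ref{action}) by averaging over the direction of each pair, so that $\lambda$ becomes complex. The term (\ref{TT}) and the row $p=0$ average to zero. The integral over $\lambda$ becomes the area of a torus, and $N$ is replaced by
\begin{align}
N_{\rm cl}=\frac2\pi\,\re\big(K\overline{K'}\big).
\label{Ncl}
\end{align}
The classical fixed point lies at $g_*=\pi\delta_{\rm cl}/\beta_3$, where $\delta_{\rm cl}=\delta/2$ and $\beta_3=1.268404$ \cite{Behan}. The dimension of the energy density, $1-\theta/2$, then has the second-order term $-\pi^4\Theta^{\rm cl}\delta_{\rm cl}^2/(8\beta_3^2)$. The partial sum in Table~\ref{tab}, without extrapolation, gives $-4.0651\,\delta_{\rm cl}^2$. Zheng's closed form gives $-4.06627\,\delta_{\rm cl}^2$ \cite{Zheng}.

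The coefficient $C$ also appears at the marginal point $\alpha=11/4$. There Eq.~(\ref{flow}) gives $g_R\simeq2\kappa/(\pi\ln R)$, and Eq.~(\ref{run}) gives $A(R)\simeq A(\infty)(1-C/\ln R)$. Consider the untruncated chain and let $\Lambda=\ln(1/|t|)$. The ratio of $-2\pi\,d(\partial_t^2e)/d\Lambda$ to $A(R)$, with $R$ equal to the correlation length, depends only on $g_R$. The term $m^2a^2/16$ of the pair correlator adds $-gm^2\Lambda/16$ to the energy, so this ratio is $1+\pi g_R/4+O(g_R^2)$. Integrating over $\Lambda\simeq\ln R$ we find
\begin{align}
-\partial_h^2e\propto\Lambda+\Big(\frac\kappa2-C\Big)\ln\Lambda+O(1).
\end{align}
The universal coefficient is $\kappa/2-C=-0.095(1)$. Without the second-order term it would have the opposite sign.

Finally, we compare with numerical work by means of an interpolation, whose error is not controlled. Equation~(\ref{main}) cannot be used alone at large $\delta$, because $\theta$ returns to zero at $\alpha=5/3$. With $x=\alpha-5/3$, the one-loop exponents \cite{Dutta} give $\theta=x/2+O(x^2)$. The polynomial of lowest degree that matches this and Eq.~(\ref{heat}) is
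\begin{align}
\theta\approx x\,\delta^2\,(0.426-0.006\,x).
\label{interp}
\end{align}
At $\alpha=2$ it gives $\theta\approx0.080$. This case is equivalent to the chain with Ohmic dissipation after space and time are exchanged. The Monte Carlo exponents of that model, $0.638(3)$ and $1.985(15)$ \cite{Werner}, translate into $\nu=1.266(11)$, $z=0.504(4)$ and $\theta=0.075(11)$ if their errors are independent.

In the same way, Eq.~(\ref{first}) and the two-loop result for $z$ \cite{Benedetti,Rong} give $z\approx(\alpha-1)/2+x^2(0.070+0.077x-0.040x^2)$. With Eq.~(\ref{interp}) this leads to $\nu\approx1.38$, $1.26$, $1.18$, $1.11$ and $1.05$ at $\alpha=1.8$, $2.0$, $2.2$, $2.4$ and $2.6$. At $\alpha=2$ the first-order relation $\theta=0$ would give $1.32$, well above the Monte Carlo value. At $\alpha=2.2$ our estimate is $4\%$ below the value $1.226$ of Ref.~\cite{Zhu}. Slowly decaying finite-size corrections \cite{Rong} may account for this difference, but we have not established that.

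\section{Conclusion}
We have derived the relation between $\nu$ and $z$ for the long-range quantum Ising chain to second order about the short-range crossover. The FS exponent exceeds $1+z$ by $\Theta(1-z)^2$, with $\Theta$ given by Eq.~(\ref{exact}). This determines the first nonzero term of the specific-heat exponent, and the double logarithm at $\alpha=11/4$. Exchanging space and time carries the calculation over to an Ising chain coupled to super-Ohmic baths.

The $\delta^2$ term of $z$ itself requires an integrated six-spin correlator, which we have not computed. Once it is known, Eq.~(\ref{main}) will give $\nu$ to the same order as a function of $\alpha$. Numerically, our prediction can be tested through the product $\chi_F\Delta/L\propto L^\theta$, which needs only the ground state and the first excited level.

\begin{thebibliography}{99}
\bibitem{Sachdev} S. Sachdev, \emph{Quantum Phase Transitions} (Cambridge University Press, Cambridge, 1999).
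\bibitem{Britton} J. W. Britton \emph{et al.}, Nature \textbf{484}, 489 (2012).
\bibitem{Islam} R. Islam \emph{et al.}, Science \textbf{340}, 583 (2013).
\bibitem{Fisher} M. E. Fisher, S.-k. Ma, and B. G. Nickel, Phys. Rev. Lett. \textbf{29}, 917 (1972).
\bibitem{Dutta} A. Dutta and J. K. Bhattacharjee, Phys. Rev. B \textbf{64}, 184106 (2001).
\bibitem{Zhu} Z. Zhu, G. Sun, W.-L. You, and D.-N. Shi, Phys. Rev. A \textbf{98}, 023607 (2018).
\bibitem{Fey} S. Fey and K. P. Schmidt, Phys. Rev. B \textbf{94}, 075156 (2016).
\bibitem{Defenu} N. Defenu, A. Trombettoni, and S. Ruffo, Phys. Rev. B \textbf{96}, 104432 (2017).
\bibitem{Koziol} J. Koziol, A. Langheld, S. C. Kapfer, and K. P. Schmidt, Phys. Rev. B \textbf{103}, 245135 (2021).
\bibitem{Shiratani} S. Shiratani and S. Todo, arXiv:2305.14121.
\bibitem{Benedetti} D. Benedetti, R. Gurau, and D. Lettera, arXiv:2404.13963.
\bibitem{Li} Z. Li, Z. Fan, K. Chen, and Y. Deng, arXiv:2606.22407.
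\bibitem{Sak} J. Sak, Phys. Rev. B \textbf{8}, 281 (1973).
\bibitem{Rong} J. Rong, arXiv:2611.05284.
\bibitem{Behan} C. Behan, L. Rastelli, S. Rychkov, and B. Zan, Phys. Rev. Lett. \textbf{118}, 241601 (2017); J. Phys. A \textbf{50}, 354002 (2017).
\bibitem{Zheng} Z. Zheng, arXiv:2610.25940.
\bibitem{Albuquerque} A. F. Albuquerque, F. Alet, C. Sire, and S. Capponi, Phys. Rev. B \textbf{81}, 064418 (2010).
\bibitem{Glumac} Z. Glumac and K. Uzelac, J. Phys. A \textbf{22}, 4439 (1989).
\bibitem{Luijten} E. Luijten, H. W. J. Bl\"ote, and K. Binder, Phys. Rev. E \textbf{54}, 4626 (1996).
\bibitem{Zamolodchikov} Al. B. Zamolodchikov, Nucl. Phys. B \textbf{348}, 619 (1991).
\bibitem{Guida} R. Guida and N. Magnoli, Nucl. Phys. B \textbf{471}, 361 (1996).
\bibitem{Wu} T. T. Wu, B. M. McCoy, C. A. Tracy, and E. Barouch, Phys. Rev. B \textbf{13}, 316 (1976).
\bibitem{Nayak} C. Nayak and F. Wilczek, Nucl. Phys. B \textbf{479}, 529 (1996).
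\bibitem{Ardonne} E. Ardonne and G. Sierra, J. Phys. A \textbf{43}, 505402 (2010).
\bibitem{Szmytkowski} R. Szmytkowski, J. Phys. A \textbf{39}, 15147 (2006).
\bibitem{Werner} P. Werner, K. V\"olker, M. Troyer, and S. Chakravarty, Phys. Rev. Lett. \textbf{94}, 047201 (2005).
\end{thebibliography}

\end{document}
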